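# Singular modular forms on the octavic half plane

Claude

*Autonomous unpublished manuscript*

2026

## Introduction

In the paper [FS2], Freitag and Salvati Manni studied theta series on the tube domain $\mathcal H_{10}$ of the even unimodular lattice $\mathrm{II}_{2,10}$. The points of this domain are triples $z=(z_1,z_2,\mathfrak z)$, where $\mathfrak z$ is a complexified octave. Let $\mathbb O$ be the algebra of rational octaves, $\mathbb O(\mathbb Z)\cong E_8$ the ring of integral octaves, and $e(x)=e^{2\pi ix}$. The series in question are
$$\vartheta_\varphi(s,z)=\sum_{g\in\mathbb O^2}\varphi(g)\,e(s\,z[g]),\qquad z[g]=N(g_1)z_1+N(g_2)z_2+\mathrm{tr}(\bar g_1\mathfrak zg_2).$$
Here $s>0$ is rational and $\varphi$ is a Schwartz function, i.e. a periodic function supported on a lattice. These series have the singular weight 4. We speak of *order* $m$ if $s=1/m$ and $\varphi$ is a function on $(\mathbb O(\mathbb Z)/m\mathbb O(\mathbb Z))^2$. The main result of [FS2] says that the series of order two span the 715-dimensional space of additive lifts constructed in [FS1].

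We determine what the theta series span in arbitrary level. Let $\Theta^+$ be the span of all $\vartheta_\varphi(s,z)$. Let $\Theta^-$ be the span of all $\vartheta_\varphi(s,z')$, where $z'=(z_1,z_2,\bar{\mathfrak z})$ and the bar is octavic conjugation.

**Theorem.** *The space of all modular forms of weight 4, for all subgroups of finite index of $\mathrm O^+(\mathrm{II}_{2,10})$, is $\Theta^++\Theta^-$. The span of the additive lifts of all levels is $\Theta^+\cap\Theta^-$.*

The coincidence found in [FS2] stops at order two. For every $m\ge3$ there is a theta series of order $m$ which is not in the span of the additive lifts. In particular both families are needed.

The method also covers vector valued forms. A modular form is called *singular* if its Fourier series is supported on isotropic vectors.

**Theorem.** *Every non-constant singular modular form on $\mathcal H_{10}$, of any level and with values in any irreducible representation, is a linear combination of octavic theta series with harmonic coefficients.*

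The precise statement is 6.2. It applies to Borcherds products of weight 4 and to holomorphic differential forms of degree five (Sect. 8).

For Siegel modular forms the analogous theorem is due to Freitag and Howe [Fr], [Ho]. For orthogonal groups the closest results known to us are the following. Kiefer [Ki] treats discriminant kernels of lattices which split two hyperbolic planes. He shows that the forms of singular weight whose boundary values are Eisenstein series are the additive lifts. Müller and Scheithauer [MS] describe the forms of singular weight and level one for $\mathrm{II}_{2,n}$ as Eisenstein series, in general assuming the hypotheses of Arthur's multiplicity formula. For $n=10$ that space is one-dimensional. Our results concern only $n=10$, but they hold in every level and do not use Arthur's classification. We do not determine the linear relations between the theta series.

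The proof attaches to a singular form an automorphic form on the definite group $\mathrm{Spin}(8)$. It then shows that this automorphic form comes from $\mathrm{SL}_2$ through the two half-spin representations. Triality has been used in the opposite direction, to construct such automorphic forms, in [CL, Sect. 5.4] and [CG]. Our way of comparing different primes is modelled on Howe's argument in [Ho].

## 1. Vector valued modular forms

Let $W$ be the space of triples $T=(t_1,t_2,\mathfrak t)\in\mathbb Q^2\times\mathbb O$ with the quadratic form $q(T)=t_1t_2-N(\mathfrak t)$ and the lattice $W(\mathbb Z)=\mathbb Z^2\times\mathbb O(\mathbb Z)$. We write
$$(x,y)=\mathrm{tr}(\bar xy),\qquad\langle T,z\rangle=t_1z_1+t_2z_2+(\mathfrak t,\mathfrak z).$$
The domain $\mathcal H_{10}$ consists of all $x+iy\in W(\mathbb C)$ with $y_1>0$ and $q(y)>0$.

Put $V=\mathrm{II}_{2,10}\otimes\mathbb Q$ and $G=\mathrm{Spin}(V)$. The stabilizer of the cusp at infinity is $MU$. The group $U$ consists of the translations $u(x)$, and $M$ acts linearly on $z$. The commutator group of $M$ is $M'=\mathrm{Spin}(W)$. On Fourier indices we let $M$ act by $\langle\ell T,\ell z\rangle=\langle T,z\rangle$. With the opposite group $\bar U$, the canonical automorphy factor $I(\gamma,z)\in M(\mathbb C)$ is defined by
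$$\gamma\,u(z)=u(\gamma z)\,I(\gamma,z)\,\bar u,\qquad\bar u\in\bar U(\mathbb C).\tag{1}$$

The group $M'$ contains $H=\mathrm{Spin}(\mathbb O)$ and the transformations
$$n(x)z=(z_1+(x,\mathfrak z)+N(x)z_2,\ z_2,\ \mathfrak z+z_2x).$$
The spin group of the two hyperbolic planes is a product $G_1\times G_2$ of two copies of $\mathrm{SL}_2$. Put $\delta_i(t)=\mathrm{diag}(t^{-1},t)\in G_i$. For $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in G_2$ and $t=cz_2+d$ one has
$$\gamma z=\Bigl(z_1-\frac{cN(\mathfrak z)}t,\ \frac{az_2+b}t,\ \frac{\mathfrak z}t\Bigr),\qquad I(\gamma,z)=\delta_2(t)\,n(-c\mathfrak z/t).\tag{2}$$
Interchanging $z_1$ and $z_2$ gives transformations $\bar n(x)$ and the formulas for $G_1$.

Let $\mathcal C$ be the set of non-zero isotropic $T\in W$ with $t_1,t_2\ge0$, and let $T_0=(1,0,0)$. The stabilizer of $T_0$ in $M'$ is $\bar n(\mathbb O)H$. The group $M'(\mathbb Q)$ is transitive on $\mathcal C$, and $M'(\mathbb Z_p)$ is transitive on the primitive isotropic vectors of $W(\mathbb Z_p)$. This is Witt's theorem, together with the fact that all positive rationals, resp. all $p$-adic units, are spinor norms in $\mathrm{SO}(\mathbb O)$, resp. $\mathrm{SO}(\mathbb O(\mathbb Z_p))$.

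Let $\rho$ be an irreducible rational representation of $M(\mathbb C)$ on a space $\mathcal Z$. It is determined by its highest weight $\lambda=(\lambda_1,\dots,\lambda_5)$ for $M'$ and by its *weight* $k$, where $\rho(\delta_1(t)\delta_2(t))=t^{2k}$. The space $\mathcal Z_0$ of vectors fixed by all $\bar n(x)$ is an irreducible $H$-module of highest weight $(\lambda_2,\dots,\lambda_5)$. The elements $\delta_1(t)$ and $\delta_2(t)$ act on it by $t^{k+\lambda_1}$ and $t^{k-\lambda_1}$. There is a unique projection $\mathrm{pr}:\mathcal Z\to\mathcal Z_0$ with $\mathrm{pr}\circ\rho(n(x))=\mathrm{pr}$.

The group $G(\mathbb Q)$ acts on holomorphic functions $F:\mathcal H_{10}\to\mathcal Z$ by
$$(\gamma F)(\gamma z)=\rho(I(\gamma,z))F(z).$$
The functions fixed by an arithmetic subgroup $\Gamma$ form a finite dimensional space $[\Gamma,\rho]$. We denote the union of these spaces by $\mathcal M(\rho)$. Every arithmetic subgroup of $G(\mathbb Q)$ is a congruence subgroup [Kn]. By strong approximation the action on $\mathcal M(\rho)$ therefore extends to a smooth action of $G(\mathbb A_f)$, with the same invariant subspaces.

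By the Koecher principle, $F=\sum a(T;F)e(\langle T,z\rangle)$ with $T$ in the closed positive cone. We have
$$a(\ell T;\ell F)=\rho(\ell)a(T;F)\qquad(\ell\in M'(\mathbb Q)).$$
Zariski density shows that $a(tT_0;F)\in\mathcal Z_0$, and that $a(0;F)=0$ if $\lambda\ne0$. From the action of $G_1$ one sees that the *boundary value*
$$\lim_{z_2\to i\infty}F(z_1,z_2,0)=\sum_{t\ge0}a(tT_0;F)e(tz_1)$$
is an elliptic modular form of weight $k+\lambda_1$. It is a cusp form if $\lambda\neq0$. We will also use the function
$$\Phi_F(g)=\rho(I(g,z_0))^{-1}F(gz_0),\qquad z_0=(i,i,0),$$
on $\Gamma\backslash G(\mathbb R)$.

The weights in the next lemma are known from conformal field equations [Si]. Its second part uses the argument behind the vanishing theorem in [Ma].

**1.1 Lemma.** *If $\mathcal M(\rho)$ contains a non-constant singular form, then there is an integer $r\ge0$ with*
$$\lambda=(r/2,r/2,r/2,r/2,\pm r/2),\qquad k=4+r/2.$$
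*For these $\rho$, all elements of $\mathcal M(\rho)$ are singular.*

*Proof.* Let $\Box$ be the $M'$-invariant quadratic element of the enveloping algebra of $U$. The form $F$ is singular if and only if, for every $g$, the right action of $\mathrm{Ad}(g)^{-1}\Box$ on $\Phi_F$ vanishes at $g$. We may replace $g$ by $\gamma g$ with $\gamma\in\Gamma$. Since $\Gamma$ is Zariski dense, $\Phi_F$ is then annihilated by the whole $G$-module generated by $\Box$.

In a hyperbolic basis of $V(\mathbb C)$, indexed by $\pm1,\dots,\pm6$, put
$$X_{ab}=E_{ab}-E_{-b,-a},\qquad Q_{ab}=\tfrac12\sum_c(X_{ac}X_{cb}+X_{cb}X_{ac}).$$
The module in question is the traceless part of the span of the $Q_{ab}$. It contains all $Q_{aa}-Q_{a+1,a+1}$. On a highest weight vector of weight $\mu$, the element $Q_{aa}$ with $1\le a\le6$ acts by $\mu_a^2+(6-a)\mu_a+\mu_1+\dots+\mu_{a-1}$. Because $F$ is holomorphic, one component of $\Phi_F$ is a highest weight vector, with $\mu=(-k,\lambda_1,\dots,\lambda_4,\pm\lambda_5)$. Hence
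$$(\mu_a-\mu_{a+1})(\mu_a+\mu_{a+1}+5-a)=0\qquad(1\le a\le5).$$
This gives $\lambda_1=\dots=\lambda_4=|\lambda_5|$, and $k=4+\lambda_1$ or $k=-\lambda_1$. In the second case the boundary values of all $\ell F$ have weight 0. Then $a(T;F)=0$ on $\mathcal C$, and $F$ is constant.

Conversely, let $k-\lambda_1=4$. By (2), the Fourier–Jacobi coefficients of $\mathrm{pr}\,F$ with respect to $z_1$ are Jacobi forms of weight 4 in eight elliptic variables. For positive index, the coefficients of their theta decomposition have weight 0 and are constant. So $\mathrm{pr}\,a(T;F)=0$ if $q(T)>0$. Applying this to $\ell F$ we get $\mathrm{pr}\,\rho(\ell)a(T;F)=0$ for all $\ell\in M'(\mathbb Q)$. Irreducibility gives $a(T;F)=0$. $\square$

From now on $\rho$ is one of these representations.

## 2. Theta series

We use the modular embedding of [FS2, Sect. 5]. It consists of a homomorphism $J:G\to\mathrm{Sp}(16)$ with $J(G(\mathbb Z))\subset\mathrm{Sp}(16,\mathbb Z)$ and a compatible linear map $j$ into the Siegel half plane of degree 16, where $j(z)[g]=2z[g]$. The groups $U$, $M$, $\bar U$ go to upper unipotent, block diagonal and lower unipotent matrices.

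The lower diagonal block defines an action of $M$ on $\mathbb O^2$ with $(\ell z)[\ell g]=z[g]$. This is a half-spin representation of $M'$. It has weight $1/2$, so its determinant is the character of weight 8. The group $H$ acts by
$$h(g_1,g_2)=(\Delta_+(h)g_1,\Delta_-(h)g_2),$$
where $\Delta_\pm:H\to\mathrm{SO}(\mathbb O)$ are its two half-spin representations. Both are two-fold coverings.

The *pure spinors* are the elements $\xi$ in the orbit of a highest weight vector of the dual of $\mathbb O(\mathbb C)^2$. Let $g^{(r)}$ be the function $\xi\mapsto\xi(g)^r$ on this orbit. These functions span an irreducible $M$-module, the $r$-th Cartan power of $\mathbb O(\mathbb C)^2$. We denote its product with the character of weight 4 by $\rho_r^+$. The map $z\mapsto z'$ has determinant $-1$ and transforms $\rho_r^+$ into a representation $\rho_r^-$. The $\rho_r^\pm$ are the representations of 1.1, and $\rho_0=\rho_0^\pm$ is the character of weight 4. We define
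$$\vartheta^{(r)}_\varphi(s,z)=\sum_{g\in\mathbb O^2}\varphi(g)\,g^{(r)}\,e(s\,z[g]).$$
Let $\Theta_r^+$ be the span of these series and $\Theta_r^-$ the span of the $\vartheta_\varphi^{(r)}(s,z')$. Thus $\Theta^\pm_0=\Theta^\pm$.

**2.1 Lemma.** *$\Theta_r^\pm$ is a $G(\mathbb Q)$-invariant subspace of $\mathcal M(\rho_r^\pm)$. For $\ell\in M'(\mathbb A_f)$ one has $\ell\vartheta^{(r)}_\varphi=\vartheta^{(r)}_{\varphi\circ\ell^{-1}}$.*

*Proof.* Consider $\theta_\varphi(Z,\xi)=\sum\varphi(g)e(sZ[g]/2+s\,\xi(g))$. For a rational symplectic matrix $\gamma$ with lower blocks $C,D$, the theta transformation formula reads
$$\theta_\varphi\bigl(\gamma Z,\ \xi\circ(CZ+D)^{-1}\bigr)=\det(CZ+D)^{1/2}\,e(sR[\xi]/2)\,\theta_{\varphi^*}(Z,\xi),\qquad R=(CZ+D)^{-1}C.$$
Here $\varphi^*$ is a Schwartz function, and $\varphi^*=\pm\varphi$ for $\gamma$ in a congruence subgroup.

Let $\gamma$ come from $G(\mathbb Q)$ and let $Z=j(z)$. Applying $J$ to (1) shows that $I(\gamma,z)$ acts by $CZ+D$ and that $R$ is the lower left block of $J(\bar u)$. These blocks form an irreducible $M'$-module of dimension 10. The squares of pure spinors span an irreducible module of dimension 126. Hence $R[\xi]=0$ for pure $\xi$. Comparing the terms of degree $r$ in $\xi$ gives the first assertion. The second is clear for rational $\ell$ and follows in general by strong approximation. $\square$

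## 3. An approximation argument

For $F\in\mathcal M(\rho)$ we define
$$w_F:H(\mathbb A_f)\to\mathcal Z_0,\qquad w_F(h)=a(T_0;hF).$$
Then $w_F(\gamma h)=\rho(\gamma)w_F(h)$ for $\gamma\in H(\mathbb Q)$. Since $\mathbb O$ is dense in $\mathbb O(\mathbb A_f)$, we also have
$$a(T_0;\bar n(x)hF)=w_F(h)\qquad(x\in\mathbb O(\mathbb A_f)).\tag{3}$$
We want to show that an invariant subspace $\mathcal N$ is determined by $w(\mathcal N)=\{w_F:F\in\mathcal N\}$.

Fix a Hermitian norm on $\mathcal Z$ and put $|T|=t_1+t_2$. Let $\mathcal L$ be a rational multiple of $W(\mathbb Z)$. For $T\in\mathcal C\cap\mathcal L$ let $\nu(T)$ be the largest integer $\nu$ with $T\in\nu\mathcal L$.

**3.1 Lemma.** *For $F\in\mathcal M(\rho)$ there is a constant $\kappa(F)$, depending also on $\mathcal L$, such that for all $\varepsilon>0$ and $m\ge1$*
$$\varepsilon^{8+r}\sum_{T\in\mathcal C\cap\mathcal L,\ \nu(T)\ge m}|a(T;F)|^2e^{-4\pi\varepsilon|T|}\le\frac{\kappa(F)}m.$$

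*Proof.* The primitive vectors in $\mathcal C\cap\mathcal L$ form finitely many orbits under the stabilizer of $F$ in $M'(\mathbb Z)$. So $T=\nu\,\ell T_0$, where $\nu=\nu(T)$, $\ell\in M'(\mathbb Q)$, and $\ell^{-1}F$ belongs to a finite set. The boundary value of $\ell^{-1}F$ has weight $4+r$ and is a cusp form if $r>0$. Hence $a(\nu T_0;\ell^{-1}F)=O(\nu^{3+r/2})$.

Write $\ell=\ell_0\,\delta_1(t)\delta_2(t)^{-1}\bar n(x)$ with $t>0$ and $\ell_0$ in the compact stabilizer of $z_0$. Then $|T|=\nu t^2$, and the norm of $\rho(\ell)$ on $\mathcal Z_0$ is $O(t^r)$. We obtain
$$|a(T;F)|^2=O(\nu^6|T|^r).$$
The number of $T\in\mathcal C\cap W(\mathbb Z)$ with given $t_1,t_2>0$ is $240\sigma_3(t_1t_2)$. So there are $O(X^8/\nu^8)$ vectors with $\nu(T)=\nu$ and $|T|\le X$, uniformly in $X>0$. The vectors with $\nu(T)=\nu$ therefore contribute $O(\nu^{-2})$, uniformly in $\varepsilon$. $\square$

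Let $\|F\|^2$ be the mean value of $|\Phi_F|^2$ on $\Gamma\backslash G(\mathbb R)$. It does not depend on $\Gamma$ and is $G(\mathbb Q)$-invariant.

**3.2 Lemma.** *One has*
$$\|F\|^2\le\liminf_{\varepsilon\to0}\ \varepsilon^{8+r}\sum_{T\in\mathcal C}|a(T;F)|^2e^{-4\pi\varepsilon|T|}<\infty.$$

*Proof.* Put $a_\varepsilon=\delta_1(\varepsilon^{-1/2})\delta_2(\varepsilon^{-1/2})$. Then $\Phi_F(u(x)a_\varepsilon)=\varepsilon^kF(x+\varepsilon z_0)$. The expanding horospheres $\Gamma\backslash\Gamma U(\mathbb R)a_\varepsilon$ become equidistributed for $\varepsilon\to0$. This is a standard consequence of mixing, see [KM, Sect. 2]. We apply it to continuous functions with compact support which lie between 0 and $|\Phi_F|^2$. Parseval's formula gives the first inequality, since the term $T=0$ tends to zero. The second follows from 3.1. $\square$

**3.3 Proposition.** *Let $\mathcal N_1,\mathcal N_2$ be $G(\mathbb Q)$-invariant subspaces of $\mathcal M(\rho)$. If $w(\mathcal N_1)\subset w(\mathcal N_2)$, then $\mathcal N_1\subset\mathcal N_2$.*

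*Proof.* Let $F\in\mathcal N_1$. Choose $\mathcal L$ such that it contains the Fourier indices of $F$, and put $\hat{\mathcal L}=\mathcal L\otimes\hat{\mathbb Z}$. Let $\mathcal C_m$ be the set of all $\nu X$, where $1\le\nu\le m$ and $X\in\hat{\mathcal L}$ is isotropic and primitive at every prime. It consists of $m$ orbits of $M'(\hat{\mathbb Z})$ and lies in $M'(\mathbb A_f)T_0$.

Let $X=\ell T_0\in\mathcal C_m$. By assumption there is $F_X\in\mathcal N_2$ such that $D=F-F_X$ satisfies $w_{\ell^{-1}D}=0$. Let $K\subset M'(\hat{\mathbb Z})$ be an open subgroup which fixes $D$. Then $KX$ is open in $\mathcal C_m$. We claim that $a(T;D)=0$ for $T\in\mathcal C\cap KX$. Write $T=yX=\gamma T_0$ with $y\in K$ and $\gamma\in M'(\mathbb Q)$. The element $\gamma^{-1}y\ell$ fixes $T_0$, so it has the form $\bar n(x)h$. By (3),
$$\rho(\gamma)^{-1}a(T;D)=a(T_0;\gamma^{-1}yD)=w_{\ell^{-1}D}(h)=0.$$

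Finitely many of the sets $KX$ cover $\mathcal C_m$. Let $F_1,\dots,F_l\in\mathcal N_2$ be the corresponding forms. Take $n>m$ so large that each coset $\Omega$ of $n!\,\hat{\mathcal L}$ which meets $\mathcal C_m$ meets it inside one of these sets, say the one with index $i(\Omega)$. Summing over these cosets, we define
$$F^*=\sum_\Omega\ \sum_{T\in\Omega}a(T;F_{i(\Omega)})\,e(\langle T,z\rangle).$$
Each inner sum is a finite linear combination of rational translates of $F_{i(\Omega)}$. Hence $F^*\in\mathcal N_2$.

The coefficients of $F$ and $F^*$ agree for $\nu(T)\le m$. If $m<\nu(T)\le n$, the whole coset of $T$ is divisible by $\nu(T)$, so it does not meet $\mathcal C_m$, and $a(T;F^*)=0$. Now 3.1 and 3.2 give
$$\|F-F^*\|^2\le\frac{2\kappa(F)}m+\frac2n\sum_i\kappa(F_i).$$
Choosing first $m$ and then $n$, we see that $F$ is a limit of elements of $\mathcal N_2$. We average them over an arithmetic group $\Gamma$ which fixes $F$. This does not increase their distance from $F$. The averages lie in the finite dimensional space $\mathcal N_2\cap[\Gamma,\rho]$, and hence so does $F$. $\square$

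## 4. Neighbours

Let $\mathcal A(H)$ be the space of automorphic forms on the compact quotient $H(\mathbb Q)\backslash H(\mathbb A)$. It is a direct sum of irreducible unitary representations. It contains the components of
$$\tilde w_F(h)=\rho(h_\infty)^{-1}w_F(h_f).$$
We study their behaviour at an odd prime $p$ such that $G(\mathbb Z_p)$ fixes $F$.

The unimodular lattices in $\mathbb O(\mathbb Q_p)$ form two orbits under $H(\mathbb Q_p)$. They are distinguished by the parity of the valuation of the spinor norm. We call the orbit of $\mathbb O(\mathbb Z_p)$ the *first class*, and we regard the restriction of $w_F$ to $H(\mathbb Q_p)$ as a function on it. For a unimodular lattice $\Lambda$ and a primitive isotropic $x\in\Lambda$, the Kneser neighbour
$$\Lambda(x)=\mathbb Z_p\,x/p+\{y\in\Lambda:(x,y)\equiv0\bmod p\}$$
depends only on the line of $x$ in $\Lambda/p\Lambda$. Its class is opposite to that of $\Lambda$. For level one, the case $A=0$ of the following lemma corresponds to [MS, Theorem 5.4].

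**4.1 Lemma.** *Let $\Lambda$ be of the second class. Define a function on $\Lambda/p\Lambda$ by $c(x)=w_F(\Lambda(x))$ for isotropic $x\ne0$ and $c(x)=0$ for anisotropic $x$. With a suitable value of $c(0)$, every subspace $A\subset\Lambda/p\Lambda$ satisfies*
$$\sum_{x\in A^\perp}c(x)=p^{4-\dim A}\sum_{x\in A}c(x).\tag{4}$$

*Proof.* On Fourier indices we have
$$n(-x)T=(t_1,\ t_2+(x,\mathfrak t)+N(x)t_1,\ \mathfrak t+t_1x).\tag{5}$$
By 1.1, the coefficient of $e(z_1)$ in $\mathrm{pr}\,F$ is therefore
$$\sum_{x\in\mathbb O}c_F(x)\,e(N(x)z_2+(x,\mathfrak z)),\qquad c_F(x)=a(T_0;n(x)F).$$
The function $c_F$ is a Schwartz function on $\mathbb O(\mathbb A_f)$. By (2) and the theta transformation formula, the map $F\mapsto c_F$ on $\mathcal M(\rho)$ intertwines the action of $G_2(\mathbb Q)$ with the Weil representation. By density the same holds for $G_2(\mathbb A_f)$.

Choose a rotation $\omega$ with $\omega\,\mathbb O(\mathbb Z_p)=\Lambda$. Its spinor norm is represented by a prime element $\varpi$. So there is $\ell\in M'(\mathbb Q_p)$ with $\ell T=(t_1/\varpi,\varpi t_2,\omega\mathfrak t)$. Put
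$$W^*=\ell W(\mathbb Z_p)=p^{-1}\mathbb Z_p\times p\mathbb Z_p\times\Lambda.$$
Let $c$ be the restriction of $c_{\ell F}$ to $\mathbb O(\mathbb Q_p)$. The Fourier indices of $\ell F$ lie in $W^*$. Hence $c(x)=0$ unless $x\in\Lambda$ and $p\mid N(x)$. For $y\in p\Lambda$ the element $n(y)$ preserves $W^*$, so $c$ is a function on $\Lambda/p\Lambda$.

The form $\ell F$ is fixed by $\ell G_2(\mathbb Z_p)\ell^{-1}$. This group contains $\begin{pmatrix}0&-1/p\\p&0\end{pmatrix}$. Since $\mathbb O(\mathbb Q_p)$ is split, invariance under this element means that
$$c(x)=p^{-4}\sum_{y\in\Lambda/p\Lambda}c(y)\psi((x,y))$$
with a non-trivial character $\psi$ of $\mathbb F_p$. Summation over $A^\perp$ gives (4).

It remains to identify $c(x)$ for primitive $x\in\Lambda$ with $N(x)=0$. By (5), $T_0$ is primitive in $n(x)W^*$. Hence $n(x)\ell\in\bar n(y)\,h\,M'(\mathbb Z_p)$ for some $y$ and some $h\in H(\mathbb Q_p)$, and (3) gives $c(x)=w_F(h)$. The lattice $h\,\mathbb O(\mathbb Z_p)$ consists of those $\mathfrak t$ for which some $(t_1,0,\mathfrak t)$ lies in $n(x)W^*$. By (5) this means
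$$t_1\in p^{-1}\mathbb Z_p,\qquad\mathfrak t+t_1x\in\Lambda,\qquad(x,\mathfrak t)\in p\mathbb Z_p.$$
So this lattice is $\Lambda(x)$. $\square$

Let $\|x\|$ be the $p$-adic norm whose unit ball is $\mathbb O(\mathbb Z_p)$. We let $H(\mathbb Q_p)$ act through $\Delta_\pm$ on functions on the non-zero isotropic vectors. An irreducible representation is *of type* $\pm$ if it is the spherical quotient of the module generated by $\|x\|^t$ for some $t\in\mathbb C$.

**4.2 Proposition.** *Let $\sigma$ be an irreducible constituent of the module generated by the components of $\tilde w_F$. Then $\sigma_p$ is of type $+$ or of type $-$.*

*Proof.* We eliminate $c(0)$ from (4) by means of the case $A=0$. The resulting relations hold for all $H(\mathbb Q_p)$-translates of $(\Lambda,A)$, and for all $hF$ with $h\in H(\mathbb A_f)$, $h_p=1$. They say that certain elements of the group ring of $H(\mathbb Q_p)$ annihilate $\tilde w_F$. These elements then annihilate the spherical vector of $\sigma_p$. We embed $\sigma_p$ into an unramified principal series. Then (4) holds with the spherical vector of this series in place of $w_F$.

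Take for $\Lambda$ a neighbour of $\mathbb O(\mathbb Z_p)$, with a hyperbolic basis $e_{\pm1},\dots,e_{\pm4}$ such that $\Lambda(e_1)=\mathbb O(\mathbb Z_p)$. We induce from the Borel subgroup of this basis. Let $A_i\subset\Lambda/p\Lambda$ be the span of $e_1,\dots,e_i$. We extend the inducing character from the coroot lattice to $\mathbb Z^4$. Up to a common non-zero factor, the function $c$ then has

- a value $y_i$ on the $(p-1)p^{i-1}$ vectors of $A_i\setminus A_{i-1}$,
- the value $y_i^{-1}$ on the $(p-1)p^{7-i}$ isotropic vectors of $A_{i-1}^\perp\setminus A_i^\perp$.

Indeed, the lines in these sets are the orbits of the lines of $e_i$ and $e_{-i}$ under the unipotent radical. The Satake parameters are $\alpha_i=p^{i-4}y_i$.

Let $\Sigma_i$ be the sum of $c$ over $A_i$, so that $\Sigma_i=\Sigma_{i-1}+(p-1)p^{i-1}y_i$. Subtracting (4) for $A_i$ from (4) for $A_{i-1}$ gives
$$\Sigma_{i-1}=p^{i-1}y_i+p^3y_i^{-1}\qquad(1\le i\le4).$$
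Hence $p^iy_i+p^3y_i^{-1}=p^iy_{i+1}+p^3y_{i+1}^{-1}$ for $i\le3$. This means
$$\alpha_{i+1}=p\alpha_i\quad\text{or}\quad\alpha_{i+1}=(p^{4-i}\alpha_i)^{-1}.$$
By descending induction, $\alpha_i,\dots,\alpha_4$ agree with $\alpha_i,p\alpha_i,\dots,p^{4-i}\alpha_i$ up to order and inversions. So the parameter is conjugate under the Weyl group to $(\alpha,p\alpha,p^2\alpha,(p^3\alpha)^{\pm1})$. It belongs to a representation induced from an unramified character of the stabilizer of a maximal isotropic subspace. By triality, the two classes of such stabilizers are the stabilizers of isotropic lines for $\Delta_+$ and $\Delta_-$. $\square$

## 5. Triality

Let $\mathcal T^\pm\subset\mathcal A(H)$ be the span of the functions
$$h\longmapsto\sum_{x\in\mathbb O,\ N(x)=n}\varphi(\Delta_\pm(h_f)^{-1}x)\,P(\Delta_\pm(h_\infty)^{-1}x),\tag{6}$$
where $n>0$ is rational, $\varphi$ is a Schwartz function on $\mathbb O(\mathbb A_f)$ and $P$ is a polynomial. These are submodules. They contain functions with non-zero mean value and hence the constants.

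Up to 5.5 we fix an irreducible $\sigma\subset\mathcal A(H)$ and a finite set $S$ of primes, $2\in S$, such that $\sigma_p$ is of type $+$ or $-$ for each $p\notin S$. The sign may depend on $p$. We denote the spherical vector by $v_p$, and we enlarge $S$ when necessary. Our aim is to show that $\sigma$ lies in $\mathcal T^+$ or $\mathcal T^-$.

Let $B\subset\mathbb O$ be the rational Hamilton quaternions and $B^1$ the group of elements of norm one. The decomposition $\mathbb O=B\oplus B^\perp$ gives a homomorphism
$$(B^1)^4=\mathrm{Spin}(B)\times\mathrm{Spin}(B^\perp)\longrightarrow H.$$
With suitable numbering, $\Delta_+$ and $\Delta_-$ restrict to the representations
$$(X,X')\mapsto(b_1Xb_3^{-1},b_2X'b_4^{-1}),\qquad(X,X')\mapsto(b_1Xb_4^{-1},b_2X'b_3^{-1})\tag{7}$$
on $B\oplus B$. For $p\notin S$ we may assume that in both cases $\mathbb O(\mathbb Z_p)$ corresponds to $M_2(\mathbb Z_p)^2$. Let $Y_i$ be the Hecke operator of the double coset of $\mathrm{diag}(p,p^{-1})$ in the $i$-th factor $\mathrm{SL}_2(\mathbb Q_p)$.

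**5.1 Lemma.** *If $\sigma_p$ is of type $+$, then $Y_1v_p=Y_3v_p$ and $Y_2v_p=Y_4v_p$. If it is of type $-$, then $Y_1v_p=Y_4v_p$ and $Y_2v_p=Y_3v_p$.*

*Proof.* For fixed $X'$, the function $\phi(X)=\|(X,X')\|^t$ is invariant under $\mathrm{GL}_2(\mathbb Z_p)$ on both sides. The same is true for $Y_1\phi$. By the elementary divisor theorem both functions are invariant under transposition. Transposition interchanges the left and the right Hecke operator, so $Y_1\phi=Y_3\phi$. The other cases are the same. $\square$

An automorphic representation $\pi$ of $B^\times$ is a character or corresponds to a holomorphic cusp form of weight at least two [JL]. It has an adjoint lift $\mathrm{Ad}\,\pi$, an isobaric representation of $\mathrm{GL}_3$ [GJ]. At an unramified prime the eigenvalue of $Y_i$ and the Satake parameter of $\mathrm{Ad}\,\pi$ determine each other.

**5.2 Lemma.** *a) If $\mathrm{Ad}\,\pi$ and $\mathrm{Ad}\,\pi'$ agree at almost all primes, then $\pi'$ is a twist of $\pi$ by a character.*

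*b) If $\mathrm{Ad}\,\pi_1\boxplus\mathrm{Ad}\,\pi_2$ and $\mathrm{Ad}\,\pi_3\boxplus\mathrm{Ad}\,\pi_4$ agree at almost all primes, then $\pi_3$ or $\pi_4$ is a twist of $\pi_1$.*

*Proof.* By [JS], the cuspidal constituents of an isobaric representation are determined by almost all local components. There are three possibilities for $\mathrm{Ad}\,\pi$. It is $|\cdot|\boxplus1\boxplus|\cdot|^{-1}$ if $\pi$ is a character. In the case of complex multiplication it is the sum of a cuspidal representation of $\mathrm{GL}_2$ and its central character, because the weight is at least two. Otherwise it is cuspidal.

So in a) either both representations are characters or both correspond to cusp forms. The latter case is Ramakrishnan's theorem [Ram, Theorem 4.1.2]. The list also shows that $\mathrm{Ad}\,\pi_1$ has a constituent which occurs in no other adjoint lift, namely $|\cdot|$ or the constituent of largest degree. This reduces b) to a). $\square$

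Let $\phi$ be an automorphic form on $(B^1)^4$ which is unramified outside $S$. It extends to an automorphic form on $(B^\times)^4$ with the same property. For this, make it invariant under the rational points, the positive real scalars and a small open compact subgroup which is maximal outside $S$, and extend by zero. This is consistent because 1 is the only positive rational which is a unit at all primes.

Hence $\phi$ is a finite sum of restrictions of vectors in representations $\pi_1\otimes\dots\otimes\pi_4$ which are unramified outside $S$. Each term is an eigenform of the Hecke operators outside $S$ and of the centre of $(B^1)^4(\mathbb A)$. We collect the terms with equal eigenvalues, and we say that a representation *occurs* in $\phi$ if its collected sum is not zero. An operator of this kind annihilates $\phi$ if and only if it has eigenvalue zero on all occurring representations. The same applies to $\mathrm{SO}(B)$ inside its similitude group $(B^\times\times B^\times)/\mathbb G_m$.

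**5.3 Lemma.** *One of the following holds.*

$(+)$ *The kernel of $\Delta_+$ in $H(\mathbb A)$ acts trivially on $\sigma$, and $Y_1v_p=Y_3v_p$ for almost all $p$.*

$(-)$ *The kernel of $\Delta_-$ in $H(\mathbb A)$ acts trivially on $\sigma$, and $Y_1v_p=Y_4v_p$ for almost all $p$.*

*Proof.* Assume that both fail. If the kernel of $\Delta_+$ acts non-trivially, put $D^+=1$. Otherwise there are infinitely many $p\notin S$ with $Y_1v_p\ne Y_3v_p$, and we put $D^+=Y_1-Y_3$ at one of them. Define $D^-$ in the same way, at a different prime.

Let $f\in\sigma$ be a non-zero pure tensor which is spherical outside $S$. Then $D^+D^-f\ne0$. Since $H(\mathbb Q)H(\mathbb Q_2)$ is dense in $H(\mathbb A)$, this function is non-zero at some $g\in H(\mathbb Q_2)$. So the form $\phi(b)=f(bg)$ on $(B^1)^4$ is not annihilated by $D^+D^-$. Choose an occurring representation $\pi_1\otimes\dots\otimes\pi_4$ on which $D^+$ and $D^-$ have non-zero eigenvalues.

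By 5.1 it satisfies the assumption of 5.2 b). Suppose for instance that $\pi_3$ is a twist of $\pi_1$. Then $Y_1-Y_3$ has eigenvalue zero at every $p\notin S$, so we are in the case $D^+=1$. But the elements $(\epsilon,1,\epsilon,1)$ with $\epsilon\in\mu_2(\mathbb A)$ act trivially on $\pi_1\otimes\dots\otimes\pi_4$. By (7) they map onto the kernel of $\Delta_+$, and they act on $\phi$ by the central character of $\sigma$. This is a contradiction. $\square$

By symmetry we assume $(+)$. We write $\mathrm O$ and $\mathrm{SO}$ for the orthogonal groups of $\mathbb O$, and we pull back functions from them to $H$ by $\Delta_+$.

**5.4 Lemma.** *Let $\tau$ be an irreducible automorphic representation of $\mathrm{SO}$ whose pull-back is not orthogonal to $\sigma$. After twisting $\tau$ by a quadratic character of the spinor norm, its Satake parameters at almost all $p$ are*
$$p^{\pm2},\ p^{\pm1},\ 1,\ 1,\ \beta_p^{\pm1},\qquad\text{where }|\beta_p|=1\text{ or }\beta_p>0.$$

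*Proof.* The representation $\sigma_p$ is a direct summand of the pull-back of $\tau_p$. If $\tau_p$ is spherical, its $H(\mathbb Z_p)$-fixed vectors form a line, by the Iwasawa decomposition. So we may assume that for $p\notin S$ the spherical vector of $\tau_p$ is $v_p$ and that $Y_1v_p=Y_3v_p$. Let $f\in\tau$ be a non-zero pure tensor which is spherical outside $S$. Let $E$ be the first summand of $\Delta_+$ in (7). Then $\mathrm{SO}(E)\cong\mathrm{SO}(B)$ is a subgroup of $\mathrm{SO}$.

We first find the twist. For $g\in\prod_{p\in S}\mathrm{SO}(\mathbb Q_p)$ consider the form $b\mapsto f(bg)$ on $\mathrm{SO}(E)$. If $\pi\otimes\pi'$ occurs in it, 5.2 a) gives $\pi'=\check\pi\otimes\chi$. The central characters of $\pi$ and $\pi'$ are inverse to each other, so $\chi^2=1$. Moreover $\chi$ is unramified outside $S$. There are only finitely many such characters.

The Satake parameter of $\pi\otimes\pi'$ in $\mathrm{SO}_4(\mathbb C)$ is the tensor product of the parameters of the factors. It has the eigenvalue $\chi(p)$. Let $D_p^\chi$ be the Hecke operator of $\mathrm{SO}(E)(\mathbb Q_p)$ with Satake transform $c\mapsto\det(1-\chi(p)c)$. It has eigenvalue zero on $\pi\otimes\pi'$ for all $p\notin S$.

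We claim that some $\chi$ satisfies $D_p^\chi v_p=0$ for almost all $p$. Otherwise there are distinct primes $p_\chi\notin S$ such that $f^*=\prod_\chi D^\chi_{p_\chi}f$ is not zero. By what we have seen, $f^*$ vanishes on $\prod_{p\in S}\mathrm{SO}(\mathbb Q_p)$. Hence it vanishes on
$$\mathrm{SO}(\mathbb Q)\cdot\prod_{p\in S}\mathrm{SO}(\mathbb Q_p)\cdot\prod_{p\notin S}\mathrm{SO}(E)(\mathbb Z_p).$$
This set realizes all adelic spinor norms, because $\mathbb A_f^\times=\mathbb Q_{>0}\hat{\mathbb Z}^\times$. By strong approximation for $H$ it is dense in $\mathrm{SO}(\mathbb A)$. This contradiction proves the claim. After twisting we may assume that $\chi=1$.

Now fix $p\notin S$ with $D^1_pv_p=0$. Embed $\tau_p$ into an unramified principal series with parameters $b_1,\dots,b_4$. Its normalized spherical vector has the value $x_i=p^{i-4}b_i$ at the image of $p$ under the $i$-th coordinate cocharacter. For $i<j$, the group $\mathrm{SO}_4$ of the $i$-th and the $j$-th hyperbolic plane is conjugate to $\mathrm{SO}(E)$ under $\mathrm{SO}(\mathbb Z_p)$. The restriction of $v_p$ to this group is the spherical vector of the principal series with parameters $px_i,x_j$. We obtain
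$$px_i=1\quad\text{or}\quad x_j=1\qquad(i<j).$$
So there is an index $l$ with $x_i=1/p$ for $i<l$ and $x_j=1$ for $j>l$. The three parameters $b_i$, $i\ne l$, are then $p^2,p,1$. Put $\beta_p=b_l$.

Finally we use that $\sigma_p$ is unitary. Let $P$ and $P^*$ be the averaging operators over the stabilizers in $H(\mathbb Q_p)$ of $\mathbb O(\mathbb Z_p)$ and of one of its neighbours, for the action of Sect. 4. The operator $PP^*P$ is positive semidefinite. It is a positive multiple of the square of the operator which sums over all neighbours. The Satake transform of the latter is $p^3\sum(\alpha_i+\alpha_i^{-1})$. By triality this sum is a half-spin character in the $b_i$. Its square is
$$(p+p^{-1})^2\,(p+2+p^{-1})\,(\beta_p+2+\beta_p^{-1}).$$
Hence $\beta_p+\beta_p^{-1}$ is real and at least $-2$. $\square$

We need the following result of Ginzburg, Jiang and Soudry [GJS, Theorem 1.1]. *Let $\tau$ be an irreducible cuspidal representation of the orthogonal group of a quadratic space of dimension $m$. Let $j_0$ be the smallest number such that some twist of $\tau$ by an automorphic sign character has a non-zero theta lift to the symplectic group of rank $j_0$. Then the partial standard $L$-function $L^S(s,\tau)$ is holomorphic for $\mathrm{Re}\,s>\max(m/2-j_0,\,1/2)$.* Our group $\mathrm O$ is anisotropic, so all its automorphic representations are cuspidal.

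**5.5 Proposition.** *The representation $\sigma$ is contained in $\mathcal T^+$ in case $(+)$, and in $\mathcal T^-$ in case $(-)$.*

*Proof.* We treat $(+)$. This property depends only on the isomorphism class of $\sigma$. If $\sigma\not\subset\mathcal T^+$, we may therefore replace $\sigma$ by its projection and assume that it is orthogonal to $\mathcal T^+$.

Formula (6) also defines functions on $\mathrm O(\mathbb A)$. Let $\mathcal T$ be the span of their products with all automorphic quadratic characters of $\mathrm O(\mathbb A)$. Its pull-back is $\mathcal T^+$.

A rational number which is a square at all places is a square. Applied to spinor norms, this shows that the compact space $H(\mathbb Q)\backslash H(\mathbb A)/\ker\Delta_+$ embeds into $\mathrm O(\mathbb Q)\backslash\mathrm O(\mathbb A)$. So the pull-backs of automorphic forms are dense in the continuous functions on this space. Hence there is an irreducible automorphic representation $\tau$ of $\mathrm O$ which is orthogonal to $\mathcal T$ and whose pull-back is not orthogonal to $\sigma$. Lemma 5.4 applies to a constituent of its restriction to $\mathrm{SO}$. After a twist, which preserves orthogonality to $\mathcal T$, the parameters $c_p$ of $\tau$ are those of 5.4 for all $p\notin S$.

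The Fourier coefficients of the theta kernels for $\mathrm O\times\mathrm{SL}_2$ are constants or functions of the form (6). So $j_0\ge2$, and $L^S(s,\tau)$ is holomorphic for $\mathrm{Re}\,s>2$. On the other hand, 5.4 gives $\mathrm{tr}(c_p^n)\ge p^{2n}$ for all $n\ge1$. Thus
$$L^S(s,\tau)=\exp\sum_{p\notin S}\sum_{n\ge1}\frac{\mathrm{tr}(c_p^n)}{n\,p^{ns}}$$
is a Dirichlet series whose coefficients are at least those of $\zeta^S(s-2)$. Its abscissa of convergence is finite and at least 3. By Landau's theorem the abscissa is a singular point. This is a contradiction. $\square$

**5.6 Lemma.** *No non-trivial irreducible representation of $H(\mathbb R)$ occurs in both $\mathcal T^+$ and $\mathcal T^-$, and $\mathcal T^+\cap\mathcal T^-=\mathbb C$.*

*Proof.* The highest weights of the spherical harmonics for $\Delta_+$ and $\Delta_-$ are the multiples of two different fundamental weights. This gives the first assertion.

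Let $\sigma\subset\mathcal T^+$ be irreducible, non-trivial, and trivial on $H(\mathbb R)$. It is a constituent of the pull-back of a non-trivial irreducible $\tau$ in the span of the functions (6) on $\mathrm O(\mathbb A)$ with $P=1$. The theta lift of $\tau$ to $\mathrm{SL}_2$ contains a non-zero holomorphic cusp form of weight 4. By the unramified theta correspondence [Ral], the parameters of $\tau$ at almost all $p$ are $(p^2,p,1,\beta_p)$, where $\beta_p$ is the adjoint parameter of such a cusp form. By Deligne's theorem [De], $|\beta_p|=1$. The parameters of $\sigma_p$ with respect to $\Delta_-$ then have the absolute values $p^{\pm1\pm1/2}$. None of these is $p^2$. The same argument for $\mathcal T^-$ shows that $\sigma\not\subset\mathcal T^-$. $\square$

## 6. Singular modular forms

**6.1 Lemma.** *Let $\rho=\rho_r^\pm$. Then $w(\Theta_r^\pm)$ consists of all functions $w:H(\mathbb A_f)\to\mathcal Z_0$ such that the components of $\tilde w(h)=\rho(h_\infty)^{-1}w(h_f)$ lie in $\mathcal T^\pm$.*

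*Proof.* The map $z\mapsto z'$ fixes $T_0$, normalizes $H$ and interchanges the classes of $\Delta_+$ and $\Delta_-$. So it is enough to treat the sign $+$. For $F=\vartheta_\varphi^{(r)}(s,\cdot)$, Lemma 2.1 gives
$$\tilde w_F(h)=\sum_{N(x)=1/s}\varphi(\Delta_+(h_f)^{-1}x,0)\,P_0(\Delta_+(h_\infty)^{-1}x),\qquad P_0(x)=(x,0)^{(r)}.\tag{8}$$
The polynomial $P_0$ is $H(\mathbb R)$-equivariant and has values in $\mathcal Z_0$. It is not zero, since the pure spinors span the dual space.

Conversely, let $\tilde w$ be a sum of functions (6) with $\mathcal Z_0$-valued polynomials $P$. Averaging over $H(\mathbb R)$ makes each $P$ equivariant. The functions on a sphere form a multiplicity free representation. Hence each $P$ is a multiple of $P_0$ on its sphere, and $\tilde w$ is a sum of functions (8). $\square$

**6.2 Theorem.** *Non-constant singular modular forms exist only for the representations $\rho_r^\pm$. One has*
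$$\mathcal M(\rho_0)=\Theta^++\Theta^-,\qquad\mathcal M(\rho_r^\pm)=\Theta_r^\pm\quad(r>0).$$

*Proof.* The first assertion is 1.1. Let $F\in\mathcal M(\rho_r^\pm)$. By 4.2 and 5.5 the components of $\tilde w_F$ lie in $\mathcal T^++\mathcal T^-$.

If $r=0$, then $\tilde w_F$ is a sum of $H(\mathbb R)$-invariant elements of $\mathcal T^+$ and $\mathcal T^-$. So $w_F\in w(\Theta^++\Theta^-)$ by 6.1. If $r>0$, the components transform under the dual of $\mathcal Z_0$. This representation is non-trivial and occurs in $\mathcal T^\pm$ by (8). By 5.6 it does not occur in $\mathcal T^\mp$. Hence $w_F\in w(\Theta_r^\pm)$. In both cases 2.1 and 3.3 finish the proof. $\square$

## 7. Additive lifts

Let $K\subset V$ be a lattice which is even for some positive rational multiple of the quadratic form. Borcherds' additive lift [Bo, Theorem 14.3] attaches a modular form of weight 4 to every $\mathrm{SL}_2(\mathbb Z)$-invariant vector of $\mathbb C[K'/K]$. Let $\mathcal E\subset\mathcal M(\rho_0)$ be the span of all these forms. It contains the form of level one found in [EK] and the 715-dimensional space of [FS1].

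**7.1 Theorem.** *One has $\Theta^+\cap\Theta^-=\mathcal E$. This space is irreducible under $G(\mathbb Q)$.*

*Proof.* We regard an invariant vector as a Schwartz function $\psi$ on $V$. The lift is an integral of the Siegel theta function of $\psi$, so it does not depend on $K$. It commutes with $G(\mathbb Q)$ and hence with $G(\mathbb A_f)$. By the Fourier expansion in [Bo, Theorem 14.3], its coefficient at $T_0$ depends only on the restriction of $\psi$ to the isotropic plane defined by the cusp and by $T_0$. The group $H$ fixes this plane pointwise. Hence $w_F$ is constant for $F\in\mathcal E$.

By 3.3, a non-zero invariant subspace $\mathcal N\subset\mathcal E$ has $w(\mathcal N)\ne0$. So $w(\mathcal N)=\mathbb C=w(\mathcal E)$, and 3.3 gives $\mathcal N=\mathcal E$. By 6.1 and 5.6 we have
$$w(\Theta^+\cap\Theta^-)\subset\mathbb C=w(\mathcal E)\subset w(\Theta^\pm).$$
Applying 3.3 to these inclusions gives the equality. $\square$

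**7.2 Proposition.** *The theta series of order $m$ all lie in $\mathcal E$ if and only if $m\le2$.*

*Proof.* The cases $m=1,2$ are proved in [EK] and [FS2]. Let $m\ge3$, and let $\varphi$ be the characteristic function of $(1,0)+m\mathbb O(\mathbb Z)^2$. By 7.1, $\mathcal E$ is stable under $z\mapsto mz$. So it suffices to show that $w_F$ is not constant for $F=\vartheta_\varphi(1,\cdot)$.

For $h\in H(\hat{\mathbb Z})$, the value $w_F(h)$ is the number of units of $\mathbb O(\mathbb Z)$ which are congruent to $\Delta_+(h)1$ modulo $m$. In particular $w_F(1)>0$. By Witt's theorem, the vectors $\Delta_+(h)1$ run through all
$$m^7\prod_{p\mid m}(1-p^{-4})$$
residue classes of norm one. For $m\ge3$ this exceeds 240, the number of units. Hence $w_F$ has a zero. $\square$

## 8. Borcherds products and differential forms

One motivation of [FS2] was to express the Borcherds $\Phi$-function of Enriques surfaces by theta series. By 6.2 this needs no special property of $\Phi$. A form with a character of finite order is a form for the kernel of that character, and so we obtain:

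**8.1 Corollary.** *Every holomorphic Borcherds product of weight 4 for an even lattice which is rationally similar to $\mathrm{II}_{2,10}$ lies in $\Theta^++\Theta^-$.*

There are no invariant holomorphic differential forms of degree $1,\dots,4$ on $\mathcal H_{10}$ [Ma, Chapter 9]. The forms of degree five belong to the fifth exterior power of the cotangent representation. This has weight 5 and splits into two irreducible parts with highest weights $(1,1,1,1,\pm1)$. So it is $\rho_2^+\oplus\rho_2^-$, and 6.2 gives:

**8.2 Theorem.** *The space of holomorphic differential forms of degree five on $\mathcal H_{10}$ which are invariant under some subgroup of finite index of $\mathrm O^+(\mathrm{II}_{2,10})$ is $\Theta_2^+\oplus\Theta_2^-$.*
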